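# A short proof of the Simion–Stanley theorem on posets of shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simion and Stanley showed that Greene's posets of shuffles are flag-symmetric, and that the symmetric group acts locally on their maximal chains with Frobenius characteristic dual to the flag symmetric function. We derive the whole theorem from one elementary bijection, obtained by crossing out the deleted letters of a word instead of erasing them. We also give short independent proofs of their general theorem on labeled posets and of their formula for the convolution of multiplicative functions.

## 0. Introduction

In [SiSt], Simion and Stanley proved that the posets of shuffles of Greene [Gre] exhibit a phenomenon first studied in [St]. The generating function $F$ of the flag $f$-vector is symmetric, and $\omega F$ is the Frobenius characteristic of a local action of the symmetric group on the maximal chains. They obtain flag-symmetry from rank-symmetry and the structure of intervals. For the rest they introduce a labeling in which the label of a step depends on the earlier steps. They reconstruct a chain from its labels, classify the intervals of rank two, prove that increasing chains exist and are unique, and apply a general theorem on labelings.

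Here one bijection replaces all of these steps. It describes a chain by a single word containing every letter, together with a time for each letter. Counting the possible times gives $F$, and permuting them gives the action. Section 1 fixes the notation, and Section 2 establishes the bijection. In Section 3 we deduce the main theorem (Theorem 3.1) and check that our action is exactly that of [SiSt]. The last two sections are not needed for this. Section 4 treats the general theorem on labelings. Section 5 proves the convolution formula for multiplicative functions without enumerating shuffles by type.

The encoding has close antecedents. The pairs of letters that we call corners form Greene's *interface* of a word. A mirror image of the encoding is sketched in [SiSt, Remark 5.4], in connection with the theory of Cartier and Foata [CaFo]. There it is justified by means of the labeling and used only for a convolution identity. Hersh [He2], [He3] computed $F$ for generalized posets of shuffles by decomposing the set of chains into pieces indexed by shuffled words. We describe these two papers from memory, and we expect that for Greene's posets her decomposition agrees with ours. We therefore claim no priority for the decomposition, or for its use in computing $F$. Our contribution to the main theorem is the direct proof of Lemma 2.2, and the observation that this lemma also yields the local action, with no analysis of intervals and no theory of labelings.

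## 1. Preliminaries

Let $P$ be a finite ranked poset of rank $n$, with rank function $\rho$, minimum $\hat0$ and maximum $\hat1$. Write $[r]=\{1,\dots,r\}$. An *$r$-step multichain* is a sequence
$$\hat0=t_0\le t_1\le\cdots\le t_r=\hat1,$$
and its *weight* is $\prod_{i=1}^r z_i^{\rho(t_i)-\rho(t_{i-1})}$. Ehrenborg's series $F_P(z_1,z_2,\dots)$ [E] is characterized by the property that, for every $r$, the specialization $F_P(z_1,\dots,z_r,0,0,\dots)$ is the total weight of the $r$-step multichains. The poset is *flag-symmetric* if $F_P$ is a symmetric function. An action of $S_n$ on the maximal chains is *local* if each transposition $\sigma_i=(i,i+1)$ leaves unchanged all the elements of a chain whose rank is not $i$.

We use two textbook facts [M, Chapter I]. The ring involution $\omega$ exchanges the elementary and complete symmetric functions $e_j$ and $h_j$. If a multiset has multiplicities $\nu_1,\nu_2,\dots$, then the action of $S_n$ on its rearrangements, by permuting positions, has Frobenius characteristic $h_\nu=h_{\nu_1}h_{\nu_2}\cdots$.

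Let $\mathcal A=\{a_1,\dots,a_M\}$ and $\mathcal X=\{x_1,\dots,x_N\}$ be disjoint alphabets, and put $n=M+N$. A *shuffle word* is a word in distinct letters of $\mathcal A\cup\mathcal X$ in which the subscripts from each alphabet increase from left to right. These words form the *poset of shuffles* $W_{MN}$, where one moves up by deleting a letter of $\mathcal A$ or inserting a letter of $\mathcal X$. Each such move raises the rank by one, and
$$\hat0=a_1\cdots a_M,\qquad \hat1=x_1\cdots x_N.$$
An insertion followed by a deletion can be performed in the opposite order. So whenever $t\le t'$, we can pass from $t$ to $t'$ by making all the deletions first.

## 2. An encoding of the multichains

Call a shuffle word *full* if it contains all $n$ letters. A *corner* of a full word is a pair of adjacent letters $xa$, in this order, with $x\in\mathcal X$ and $a\in\mathcal A$. Distinct corners are disjoint.

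**Lemma 2.1.** *A full word is determined by the set of letters in its corners, and exactly $\binom Mk\binom Nk$ full words have $k$ corners.*

**Proof.** Choose any $k$ letters from each alphabet. To form the corners, they must be paired in order of subscripts. The subscripts also dictate which of the other letters lie in each of the $k+1$ stretches before, between and after the corners. There are no further corners exactly when, in each stretch, the letters of $\mathcal A$ come first. Thus each choice gives exactly one word. □

An *$r$-step schedule* is a pair $(w,\tau)$, where $w$ is a full word and $\tau\colon\mathcal A\cup\mathcal X\to[r]$ satisfies
$$\tau(x)<\tau(a)\quad\text{for every corner } xa \text{ of } w. \tag{1}$$
For $0\le i\le r$, let $t_i$ be the subword of $w$ formed by the letters $a\in\mathcal A$ with $\tau(a)>i$ and the letters $x\in\mathcal X$ with $\tau(x)\le i$. Then $c(w,\tau)=(t_0,\dots,t_r)$ is an $r$-step multichain, in which each letter $b$ is deleted or inserted at step $\tau(b)$.

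**Lemma 2.2.** *The map $(w,\tau)\mapsto c(w,\tau)$ is a bijection from the $r$-step schedules to the $r$-step multichains of $W_{MN}$.*

**Proof.** Given a multichain, let $\tau(b)$ be the step at which $b$ is deleted or inserted. Write down $\hat0$ and carry out the steps without erasing anything. At each step, first cross out the letters to be deleted. Then write in the new letters one at a time, each *immediately to the left of the uncrossed letter that is to follow it* in the current word, or at the right end if there is none.

The uncrossed letters always spell the current word. At the end, all the letters together form a full word $w$ having every $t_i$ as a subword. If $xa$ is a corner of $w$, then $a$ was already the right neighbor of $x$ when $x$ was written, since nothing is ever removed. Hence $a$ was uncrossed after the deletions of step $\tau(x)$, which is (1). So the map is surjective.

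The multichain $c(w,\tau)$ clearly determines $\tau$. It also determines $w$, because

> $x_j$ precedes $a_i$ in $w$ if and only if, in some word of the multichain, a letter $x_{j'}$ with $j'\ge j$ precedes a letter $a_{i'}$ with $i'\le i$.

The condition is sufficient since the words of the multichain are subwords of $w$. It is necessary since the part of $w$ from $x_j$ to $a_i$ contains a corner $x_{j'}a_{i'}$, and by (1) both of its letters are present after step $\tau(x_{j'})$. □

For example, consider the following chain in $W_{22}$:
$$a_1a_2<a_2<x_2a_2<x_1x_2a_2<x_1x_2. \tag{2}$$
With brackets marking the crossed letters, we write successively
$$a_1a_2,\quad [a_1]a_2,\quad [a_1]x_2a_2,\quad [a_1]x_1x_2a_2,\quad [a_1]x_1x_2[a_2].$$
Thus $w=a_1x_1x_2a_2$. Its only corner is $x_2a_2$, and $\tau(x_2)=2<4=\tau(a_2)$.

## 3. Flag-symmetry and the local action

We can now prove the main theorem of [SiSt], stated there as formula (10) and Corollary 4.5.

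**Theorem 3.1.** *Let $M,N\ge0$ and $n=M+N$.*

*(a) The poset $W_{MN}$ is flag-symmetric, with*
$$F_{W_{MN}}=\sum_{k\ge0}\binom Mk\binom Nk e_2^{\,k}\,e_1^{\,n-2k}.$$

*(b) There is a local permutation action of $S_n$ on the maximal chains of $W_{MN}$ whose character $\psi$ satisfies*
$$\operatorname{ch}(\psi)=\sum_{k\ge0}\binom Mk\binom Nk h_2^{\,k}\,h_1^{\,n-2k}=\omega F_{W_{MN}}.$$

**Proof.** By Lemma 2.2 we may work with schedules. Fix a full word $w$ with $k$ corners, and divide it into *blocks*: the $k$ corners and the $n-2k$ remaining single letters.

(a) The weight of $c(w,\tau)$ is $\prod_b z_{\tau(b)}$, and (1) constrains each block separately. In the sum over $\tau$, a corner contributes the factor $\sum_{i<j}z_iz_j=e_2$, and a single letter contributes $e_1$. Now sum over $w$, using Lemma 2.1.

(b) The maximal chains are the $c(w,\tau)$ for which $\tau$ is a bijection onto $[n]$. Name each block by its first letter, and let $\lambda(w,\tau)$ be the sequence whose $i$th entry is the name of the block containing $\tau^{-1}(i)$. It lists each corner twice and each single letter once. Every such sequence comes from exactly one $\tau$, since by (1) the earlier position of a corner $xa$ must be $\tau(x)$ and the later one $\tau(a)$.

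Let $S_n$ permute the positions of these sequences, keeping $w$ fixed. This action has characteristic $h_2^kh_1^{n-2k}$, and summing over $w$ gives the formula.

The transposition $\sigma_i$ fixes $\tau$ if entries $i$ and $i+1$ are equal, and otherwise exchanges the values $i$ and $i+1$ of $\tau$. In either case the set $\{b:\tau(b)\le j\}$ is unchanged for $j\ne i$. Since $t_j$ depends only on this set and $w$, the action is local. □

For the chain (2) we have $\lambda=(a_1,x_2,x_1,x_2)$. Applying $\sigma_1$ replaces $a_2$ by $a_1x_2a_2$, and applying $\sigma_3$ replaces $x_1x_2a_2$ by $x_2$.

Simion and Stanley specify their action through the following labeling $\Lambda$ of the steps of a maximal chain. The insertion of $x\in\mathcal X$ is labeled $x$. The first deletion along the chain of a letter standing immediately to the right of $x$, if there is one, is also labeled $x$. Any other deletion is labeled by the deleted letter. We check that the two actions agree.

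**Proposition 3.2.** *The label sequence $\Lambda(c(w,\tau))$ equals $\lambda(w,\tau)$, and it determines the chain. Hence the action of Theorem 3.1 is the one induced by permuting the coordinates of $\Lambda$.*

**Proof.** If $xa$ is a corner of $w$, then $a$ is the right neighbor of $x$ from the insertion of $x$ until the deletion of $a$. That deletion is therefore labeled $x$.

Suppose that $x$ lies in no corner, and that some letter $a$ is deleted while standing immediately to its right. The part of $w$ from $x$ to $a$ contains a corner $x'a'$, with $x'\ne x$. If $x'$ has already been inserted, it separates $x$ from $a$. If not, then by (1) the letter $a'$ is deleted at a later step, so $a'\ne a$ and $a'$ separates $x$ from $a$. Both cases are contradictory, so $\Lambda=\lambda$.

Finally, the letters in the corners of $w$ are the letters of $\mathcal X$ that occur twice in $\lambda$ and the letters of $\mathcal A$ that do not occur. So $\lambda$ determines $w$ by Lemma 2.1, and then it determines $\tau$. □

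**Remark 3.3.** The orbits are indexed by the full words. Along a chain in the orbit of $w$, a corner $xa$ passes through the three states $a$, $xa$, $x$, and a single letter passes through two states. The blocks advance independently. The orbit thus consists of the maximal chains of a subposet $C_3^k\times C_2^{n-2k}$, where $C_i$ is a chain with $i$ elements. This is Observation 4.2.2 of [SiSt]. Hersh [He1] proved that the orbits of any local action on a lattice are products of chains.

## 4. Labeled posets

Assigning times also gives a quick proof of the general result [SiSt, Theorem 4.4]. The counting below is essentially that of [SiSt]. The gain is in the last assertion, which no longer requires a study of stabilizers.

Suppose each maximal chain $c$ of $P$ has a sequence of labels $\Lambda_1(c),\dots,\Lambda_n(c)$ from a totally ordered set, where $\Lambda_i(c)$ depends only on the elements of $c$ of rank at most $i$.

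- $\Lambda$ is an *$S$-labeling* if it is injective, and exchanging unequal entries $\Lambda_i(c)$ and $\Lambda_{i+1}(c)$ always gives the label sequence of a chain differing from $c$ only at rank $i$. Permuting coordinates is then a local action.
- $\Lambda$ is an *$R^*$-labeling* if every saturated chain from $\hat0$ to an element $t$ has, for each $t'>t$, exactly one saturated continuation to $t'$ whose new labels increase strictly. It is an *$R$-labeling* if the same holds with weak increase.

**Theorem 4.1.** *Let $\Lambda$ be an $S$-labeling of $P$, and let $\psi$ be the character of its action.*

*(a) If $\Lambda$ is an $R^*$-labeling, then $F_P$ is $e$-positive and $\operatorname{ch}(\psi)=\omega F_P$.*

*(b) If $\Lambda$ is an $R$-labeling, then $\operatorname{ch}(\psi)=F_P=h_\nu$ for some partition $\nu$, and $P\simeq C_{\nu_1+1}\times C_{\nu_2+1}\times\cdots$.*

**Proof.** The label sequences are all the rearrangements of the multisets $K$ in some family $\mathcal K$. Hence $\operatorname{ch}(\psi)=\sum_{K}h_{\nu(K)}$, where $\nu(K)$ lists the multiplicities in $K$.

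Fill in an $r$-step multichain from the bottom by increasing continuations, and record the steps in which each label occurs. We obtain some $K\in\mathcal K$ and, for each label of multiplicity $m$, an $m$-element subset of $[r]$ in case (a), or multisubset in case (b). Every such record arises exactly once. To invert, sort the labels by step and then by size, take the unique maximal chain with this label sequence, and keep the elements at the ends of the steps. Therefore $F_P=\sum_K e_{\nu(K)}$ in case (a), and $F_P=\sum_K h_{\nu(K)}$ in case (b).

In case (b), taking $r=1$ shows that $\mathcal K$ has a single member $K$. Taking $r=2$ gives a bijection $J\mapsto t_J$ from the submultisets of $K$ onto $P$. The element of rank $i$ on any maximal chain is $t_J$, where $J$ consists of the first $i$ labels, because these labels and the remaining ones can be sorted separately without using $\sigma_i$. So the bijection matches the maximal chains of the two posets, and hence their covering relations. The poset of submultisets of $K$ is the stated product of chains. □

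## 5. Multiplicative functions

If $t\le t'$ are shuffle words, their common letters $b_1,\dots,b_p$ cut them into pieces:
$$t=s_0b_1s_1\cdots b_ps_p,\qquad t'=s'_0b_1s'_1\cdots b_ps'_p.$$
An array $(f_{ij})_{i,j\ge0}$ with $f_{00}=1$ defines the *multiplicative function*
$$f(t,t')=\prod_{q=0}^p f_{|s_q|,\,|s'_q|}.$$
The *convolution* of two such functions has the array
$$(f*g)_{MN}=\sum_{t\in W_{MN}}f(\hat0,t)\,g(t,\hat1).$$
In this section $F$, $G$ and $F*G$ denote the generating functions of the three arrays, so that $F(u,v)=\sum f_{ij}u^iv^j$. Put
$$F_j=\sum_i f_{ij}u^i,\qquad G_i=\sum_j g_{ij}v^j,\qquad \tilde F=F(u,G_0v),\qquad \tilde G=G(F_0u,v).$$

The next result is [SiSt, Theorem 5.2]. Its original proof also cuts words into runs, but then counts the words of each type and sums the resulting multinomial expressions. We sum directly over the runs.

**Theorem 5.1.** *For all multiplicative functions $f$ and $g$,*
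$$\frac1{F*G}=\frac1{\tilde FG_0}+\frac1{F_0\tilde G}-\frac1{F_0G_0}.$$

**Proof.** The series $F*G$ is the sum of $u^Mv^Nf(\hat0,t)g(t,\hat1)$ over all triples $(M,N,t)$ with $t\in W_{MN}$. Erasing the subscripts of $t$ leaves a *pattern*, which is an arbitrary word in two symbols $a$ and $x$. If it has $m$ symbols $a$ and $l$ symbols $x$, write it in the two forms
$$x^{\beta_0}a\,x^{\beta_1}\cdots a\,x^{\beta_m}=a^{\alpha_0}x\,a^{\alpha_1}\cdots x\,a^{\alpha_l},\qquad \alpha_q,\beta_q\ge0.$$

To recover the triple, we specify the numbers $i_0,\dots,i_m$ of absent letters of $\mathcal A$ before, between and after the present ones, and the corresponding numbers $j_0,\dots,j_l$ for $\mathcal X$. These are arbitrary nonnegative integers, with $M=m+\sum i_q$ and $N=l+\sum j_q$. By definition,
$$f(\hat0,t)=\prod_q f_{i_q\beta_q},\qquad g(t,\hat1)=\prod_q g_{\alpha_qj_q}.$$
Since $\sum\beta_q=l$ and $\sum\alpha_q=m$, the total contribution of the pattern is
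$$u^mv^l\prod_{q=0}^mF_{\beta_q}\prod_{q=0}^lG_{\alpha_q}
=F_0G_0\prod_{q=0}^m\frac{(G_0v)^{\beta_q}F_{\beta_q}}{F_0}\ \prod_{q=0}^l\frac{(F_0u)^{\alpha_q}G_{\alpha_q}}{G_0}.$$

On the right, the factors with $\beta_q=0$ or $\alpha_q=0$ equal $1$. So apart from $F_0G_0$ there is one factor for each maximal run of the pattern. Summed over all positive lengths, a run of $x$'s contributes $U=\tilde F/F_0-1$, and a run of $a$'s contributes $V=\tilde G/G_0-1$.

A pattern consists of an optional run of $a$'s, then any number of pairs (a run of $x$'s followed by a run of $a$'s), and then an optional run of $x$'s. Hence
$$F*G=F_0G_0\,\frac{(1+V)(1+U)}{1-UV}.$$
Taking reciprocals gives
$$\frac1{F*G}=\frac1{F_0G_0}\left(\frac1{1+U}+\frac1{1+V}-1\right),$$
which is the asserted identity. □
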